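# Weiss oscillations in surface acoustic wave propagation to all orders in the guiding center drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attenuation and velocity shift of a surface acoustic wave (SAW) coupled to a weakly modulated two-dimensional electron gas in a classically strong magnetic field are found without expanding in the drift caused by the modulation. The result is a scalar continued fraction with a proven error bound. It covers wavelengths both long and short compared to the cyclotron radius, and both isotropic and small-angle scattering. It shows where the known second-order formula fails, and it predicts a Cherenkov threshold that is absent at every finite order.

PACS numbers: 72.50.+b, 73.21.Cd, 73.50.Rb

A weak potential of period $d$ makes the cyclotron orbits of a two-dimensional electron gas (2DEG) drift along the equipotentials. The drift velocity oscillates with the ratio of the cyclotron radius $R_c$ to $d$, which produces the Weiss oscillations of the resistance [1,2]. Their *dc* theory has been extended to strong modulation [3] and to small-angle scattering [4].

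Levinson, Entin-Wohlman, Mirlin and Wölfle [5] predicted the same oscillations in SAW propagation. They worked to second order in the relative modulation $\eta$, for isotropic scattering and a SAW much longer than $d$ and $R_c$. Later work treated composite fermions [6], with the drift at large wave vectors included semiquantitatively [7], as well as layered substrates and other gratings [8]. In a strong field the grating enters through the product $\eta\omega_c\tau$, where $\omega_c$ is the cyclotron frequency and $\tau$ the transport time, and this product is often large. We know of no explicit and controlled solution for that situation at finite wave vector.

In this Letter we give such a solution, Eq. (13), and prove that its error is of second order in $\eta$ and $1/\omega_c\tau$ separately. The oscillating term of Ref. [5] turns out to be the first term of a series whose parameter is about 0.6 for the values used there. When the drift becomes supersonic, collisionless absorption sets in and the shape of the oscillations changes. Related physics is known in quantizing fields, namely the plasmon and band-edge singularities of modulated Landau bands [9] and the need for supersonic drift in phonon absorption in a smooth random potential [10]. Here we obtain these effects, together with collisions and screening, from one classical formula.

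Let the grating be $U=\eta\varepsilon_F\cos px$, with $p=2\pi/d$. The SAW has frequency $\omega=vq$, and its bare potential energy is $W^0\chi e^{-i\omega t}+c.c.$, where $\chi=e^{i\mathbf q\mathbf r}$. The screened potential $W$ and the induced density $\delta n$ have harmonics $\mathbf q_s=\mathbf q+sp\hat{\mathbf x}$, related by
$$W_s=W^0\delta_{s0}+\frac{2\pi e^2}{\epsilon_oq_s}\,\delta n_s ,\tag{1}$$
where $\epsilon_o$ is the background dielectric constant. Define $\epsilon_{eff}=W^0/W_0=1+i\sigma_{eff}/\sigma_M$, with $\sigma_M=\epsilon_ov/2\pi$. To lowest order in the piezoelectric constant $\alpha$, the velocity shift and attenuation are [5]
$$\frac{\Delta v}{v}=\frac{\alpha^2}{2}\,{\rm Re}\,\epsilon_{eff}^{-1},\qquad \Gamma=-q\,\frac{\alpha^2}{2}\,{\rm Im}\,\epsilon_{eff}^{-1}.\tag{2}$$

We use the zero-temperature kinetic equation of Refs. [2,5], with $\hbar=1$ and a general elastic collision operator $C$. An electron at the Fermi level has speed $v_e=v_F(1-\eta\cos px)^{1/2}$ and direction $\mathbf n=(\cos\varphi,\sin\varphi)$. With $\mathbf n_\perp=\hat{\mathbf z}\times\mathbf n$, streaming and collisions are described by
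$$L=v_e\mathbf n\nabla+(\omega_c+\mathbf n_\perp\nabla v_e)\,\partial_\varphi,\qquad Ce^{il\varphi}=\gamma_le^{il\varphi}.\tag{3}$$
Here $\gamma_0=0$, $\gamma_l=\gamma_{-l}$ and $\gamma_1=1/\tau$. The total scattering rate is finite, and $\gamma_l\le l^2/\tau$ because $1-\cos l\varphi\le l^2(1-\cos\varphi)$. Isotropic scattering corresponds to $\gamma_l=1/\tau$ for all $l\ne0$.

Write the change of the distribution function as $(-\partial f_0/\partial\varepsilon)(g-W)$. The linearized equation and the density are then
$$(-i\omega+L+C)g=-i\omega W,\qquad \delta n=\frac m\pi\big(\langle g\rangle-W\big),$$
where $\langle\dots\rangle$ is the average over $\varphi$. Equation (1) gives $W_s=(1-\beta_0)W^0\delta_{s0}+\beta_s\langle g\rangle_s$, with $\beta_s=(1+q_sa_B/2)^{-1}$ and $a_B=\epsilon_o/me^2$. Eliminating $W$, we obtain $Kg=-i\omega(1-\beta_0)W^0\chi$, where
$$K=L+C-i\omega M,\qquad Mg=g-\sum_s\beta_s\langle g\rangle_se^{i\mathbf q_s\mathbf r}.\tag{4}$$
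Let $(g,h)$ be the average of $g^*h$ over $x$ and $\varphi$. In this scalar product $L$ is anti-Hermitian, $C\ge0$ and $0\le M\le1$. The exact response is
$$\epsilon_{eff}^{-1}=(1-\beta_0)\Big(1-\frac{i\omega\beta_0}{\Lambda}\Big),\qquad \frac1\Lambda=(\chi,K^{-1}\chi).\tag{5}$$

The modulation changes $L$ by an amount of order $\eta pv_F$, which can far exceed $1/\tau$. We therefore use the exact guiding center $\mathbf X=\mathbf r+v_e\mathbf n_\perp/\omega_c$. Equation (3) gives $L\mathbf X=V\hat{\mathbf y}$, with $V=\frac12\eta v_Fz\sin px$ and $z=pR_c$. Hence, for any $\eta$,
$$Ke^{i\mathbf q_s\mathbf X}=Se^{i\mathbf q_s\mathbf X},\qquad S=iq_yV+C-i\omega M .\tag{6}$$
The large terms have dropped out of $S$.

At $\eta=0$ these exponentials become $\Phi_s=\exp[i\mathbf q_s(\mathbf r+R_c\mathbf n_\perp)]$. The functions $\Phi_se^{il\varphi}$ form an orthonormal eigenbasis of the unmodulated operator $L_0$, with eigenvalues $il\omega_c$. The $\Phi_s$ thus span its null space. Expanding them in angular harmonics, we find $(\Phi_s,\chi)=F_0\delta_{s0}$, where $F_s=J_0(q_sR_c)$. The only nonzero matrix elements of $S$ between them are
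$$(\Phi_s,S\Phi_s)=a_s=\bar\gamma_s-i\omega(1-\beta_sF_s^2),\qquad \bar\gamma_s=\sum_l\gamma_lJ_l^2(q_sR_c),\tag{7}$$
$$(\Phi_{s\pm1},S\Phi_s)=\pm\frac w2,\qquad w=q_yv_D,\qquad v_D=\tfrac12\eta v_FzJ_0(z).\tag{8}$$
Here $v_D$ is the amplitude of the orbit-averaged drift [2].

The kinetic equation projected on the null space is therefore tridiagonal:
$$a_s\psi_s+\frac w2(\psi_{s-1}-\psi_{s+1})=\lambda\delta_{s0},\qquad\psi_0=1 .\tag{9}$$
Solving for the successive ratios of the $\psi_s$ gives
$$\lambda=a_0+\Sigma,\qquad \Sigma=\Sigma_++\Sigma_-,\qquad 
\Sigma_\pm=\cfrac{w^2/4}{a_{\pm1}+\cfrac{w^2/4}{a_{\pm2}+\cdots}} .\tag{10}$$

Our main statement is that this projection determines $\Lambda$. Put
$$\delta=\eta+\frac1{\omega_c\tau},\qquad \mu=qR_c+\eta|q_y|v_F\tau .$$
Assume that $q<p/2$, and that $z$, $1/z$, $a_B/R_c$, $\omega\tau$, $\mu$ and all $1/\gamma_l\tau$ with $l\neq0$ lie below some fixed number, which may be large. Then, for small $\delta$,
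$$\Lambda=\lambda/F_0^2+O(\delta^2\mu^2/\tau)\qquad(qR_c\le1),\tag{11}$$
$$1/\Lambda=F_0^2/\lambda+O(\delta^2\tau)\qquad(qR_c\ge1).\tag{12}$$
The implied constants, and the constants $c$ below, depend only on that fixed number. In particular, Eq. (11) is uniform as $q\to0$, where $\eta\omega_c\tau$ may be arbitrarily large. Substitution in Eq. (5) yields
$$\boxed{\;\epsilon_{eff}=1+\frac2{qa_B}\left[1+\frac{i\omega J_0^2(qR_c)}{\bar\gamma_0-i\omega+\Sigma_++\Sigma_-}\right].\;}\tag{13}$$

The proof requires bounds on $\psi_s$, a bound on the inverse of $K$, and a stationary expression for $\Lambda$. We begin with $\psi_s$. For $s\ne0$ we have $q_s>p/2$, so that
$$\bar\gamma_s\ge(1-F_s^2)\min_{l\ne0}\gamma_l\ge\frac1{c\tau}.$$
The drift term of Eq. (9) is anti-Hermitian. The equations with $s\neq0$ therefore have a unique square-summable solution, which is the limit of the solutions of their truncations. Thus the fractions (10) converge. Multiplying Eq. (9) by $\psi_s^*$ and summing, we get
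$${\rm Re}\,\Sigma=\sum_{s\ne0}\bar\gamma_s|\psi_s|^2 .\tag{14}$$

Now repeat this for the truncated equations with $s\ne0$, with the weight $e^{2\nu|s|}$ inserted [11]. The drift contributes at most $c\nu|w|$ times the weighted sum of $|\psi_s|^2$. Since $|w|\tau\le c\mu$, the damping absorbs this contribution for a small fixed $\nu$. It follows that
$$|\psi_s|\le c|w|\tau e^{-\nu|s|}\quad(s\ne0),\qquad |\Sigma|\le cw^2\tau .\tag{15}$$
The $s=1$ equation also gives $|w|\tau\le c(|\psi_1|+|\psi_2|)$. By Eq. (14), ${\rm Re}\,\Sigma\ge w^2\tau/c$.

Next let $Q$ be the projector orthogonal to $\chi$, and let $K_\perp$ be $QKQ$ restricted to the range of $Q$. We show that
$$\|K_\perp^{-1}\|\le c\tau,\qquad\text{and}\qquad\|K^{-1}\|\le c\tau\ \text{ if }qR_c\ge1 .\tag{16}$$
Suppose $Kg=h+b\chi$, where either $g\perp\chi$ and $b$ is any number, or $qR_c\ge1$ and $b=0$. Put $\tilde g=g-\langle g\rangle$. In both cases $(g,Cg)={\rm Re}\,(g,h)$, whence $\|\tilde g\|^2\le c\tau\|g\|\|h\|$.

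Collisions do not damp $\langle g\rangle$, so we control it through the current equation, as in hypocoercivity theory [12]. Multiplying by $n_i$ and averaging over $\varphi$ gives
$$\tfrac12\partial_i\langle g\rangle+\partial_j\langle n_in_j\tilde g\rangle
=\frac1{v_e}\Big\langle n_ih+\tilde g\,\partial_\varphi\big[n_i(\omega_c+\mathbf n_\perp\nabla v_e)\big]-(\tau^{-1}-i\omega)n_i\tilde g\Big\rangle .\tag{17}$$
The norm of the right side is at most $c(\|\tilde g\|/R_c+\|h\|/v_F)$. In both cases, every harmonic present in $\langle g\rangle$ has $q_sR_c\ge1/c$. Dividing the $s$th Fourier component of Eq. (17) by $q_s$ and summing the squares, we obtain
$$\|\langle g\rangle\|\le c\big(\|\tilde g\|+\|h\|/\omega_c\big).$$
Together with the bound on $\tilde g$, this gives $\|g\|\le c\tau\|h\|$. The same argument applies to $K^\dagger$, so the inverses exist and obey Eq. (16).

To reach second order in $\delta$, we embed $K$ in the family
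$$K(\xi)=\xi^{-1}L_\xi+C-i\omega M,\qquad 0<|\xi|\le1,$$
where $L_\xi$ is $L$ with $\eta$ replaced by $\xi\eta$. Equation (6) holds with the same $S$, provided $\mathbf X=\mathbf X(\xi)$ is formed with $\xi\eta$. The proof of Eq. (16) is uniform in $\xi$.

The corresponding $\Lambda(\xi)$ is even. Indeed, a translation by $d/2$ changes the sign of $\eta$, so it turns $K(-\xi)$ into $\bar K=-\xi^{-1}L_\xi+C-i\omega M$. It only multiplies $\chi$ by a phase. The antiunitary map $g(\mathbf r,\varphi)\to g^*(-\mathbf r,\varphi+\pi)$ fixes $\chi$ and commutes with $L_\xi$, $C$ and $M$. It therefore carries $K(\xi)$ into $\bar K^\dagger$. Hence $(\chi,\bar K^{-1}\chi)=(\chi,K(\xi)^{-1}\chi)$, that is, $\Lambda(-\xi)=\Lambda(\xi)$.

We now construct an approximate solution $G=G_0+\xi G_1$, where
$$G_0(\xi)=F_0\sum_s\psi_se^{i\mathbf q_s\mathbf X(\xi)},\qquad G_1=-L_0^{-1}\big[SG_0(0)-\lambda\chi\big].\tag{18}$$
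By Eq. (9) the bracket is orthogonal to all $\Phi_s$, so $G_1$ is well defined. Equation (6) gives the residual exactly:
$$r\equiv K(\xi)G-\lambda\chi=S[G_0(\xi)-G_0(0)]+(L_\xi-L_0)G_1+\xi(C-i\omega M)G_1 .\tag{19}$$

In what follows, $O(\dots)$ applied to a function bounds its norm and the norms of any fixed number of its derivatives $R_c\nabla$ and $\partial_\varphi$. On such functions $S$, $C$ and $\omega M$ are $O(1/\tau)$. The operator $\partial_\xi^kL_\xi$ is $O(\eta^k\omega_c)$, and $L_0^{-1}$ is $O(1/\omega_c)$ off the null space. Equation (15) implies
$$G_0=F_0\chi+O(\mu),\qquad \partial_\xi^kG_0=O(\eta^k\mu)\quad(k=1,2).$$
Since $1-\beta_0\le qa_B/2$, the function $S\chi=[iq_yV-i\omega(1-\beta_0)]\chi$ is $O(\mu/\tau)$. So is $\lambda$, by Eqs. (7) and (15). Consequently
$$SG_0=O(\mu/\tau),\qquad G_1=O(\mu/\omega_c\tau),\qquad r=O(|\xi|\delta\mu/\tau).\tag{20}$$

For the adjoint problem take $H=H_0+\xi H_1$. Here $H_0$ is $G_0$ with $\psi_s$ replaced by $(-1)^s\psi_s^*$, and $H_1=L_0^{-1}[S^\dagger H_0(0)-\lambda^*\chi]$. The functions $S^\dagger H_0$, $H_1$ and $r'=K(\xi)^\dagger H-\lambda^*\chi$ obey the same estimates (20).

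Consider $N=(H,K(\xi)G)$. Using Eq. (6) on both sides, we have
$$N=(H_0,SG_0)+\xi(S^\dagger H_0,G_1)+\xi(H_1,SG_0)+\xi(H_1,L_\xi G_1)+\xi^2\big(H_1,(C-i\omega M)G_1\big).$$
This expression is smooth through $\xi=0$, where it equals $\lambda F_0^2$. Differentiate it term by term, moving $S$ onto $H_0$ whenever $H_0$ is undifferentiated. Each resulting product contains two factors of order $\mu$, and so
$$N=O(\mu/\tau),\qquad\partial_\xi^kN=O(\delta^k\mu^2/\tau)\quad(k=1,2).$$
The overlaps $(\chi,G)$ and $(H,\chi)$ equal $F_0^2$ at $\xi=0$, and their $k$th derivatives are $O(\delta^k\mu)$.

For $qR_c\le1$ these overlaps stay away from zero. The function $G_*=G-K_\perp^{-1}Qr$ satisfies $QKG_*=0$, and hence $KG_*=\Lambda(\chi,G)\chi$. Its scalar product with $H$ gives the identity
$$\Lambda(\xi)=\frac{N-(Qr',K_\perp^{-1}Qr)}{(H,\chi)(\chi,G)} .\tag{21}$$
By Eqs. (16) and (20), the second term in the numerator is $O(\xi^2\delta^2\mu^2/\tau)$. Taylor's formula for the remaining ratio gives
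$$\Lambda(\xi)=\lambda/F_0^2+\xi\Lambda_1+O(\xi^2\delta^2\mu^2/\tau),$$
with $\Lambda_1$ independent of $\xi$. Since $\Lambda(\xi)$ is even, $\Lambda_1=0$. Setting $\xi=1$ proves Eq. (11).

For $qR_c\ge1$ we have $|\lambda|\ge\bar\gamma_0\ge1/c\tau$. Expanding $(r',K^{-1}r)$ gives
$$\lambda^2/\Lambda(\xi)=\lambda[(\chi,G)+(H,\chi)]-N+(r',K^{-1}r).$$
The same Taylor and parity argument proves Eq. (12), which completes the proof.

For $qR_c\le1$ our bounds give ${\rm Re}\,\lambda\ge[(qR_c)^2+(w\tau)^2]/c\tau$. Thus Eq. (13) determines $\Gamma$ with *relative* error $O(\delta^2)$, except possibly near the zeros of $J_0(z)$ when $\eta\omega_c\tau\gg1$. The power of $\delta$ cannot be raised. For $\mathbf q$ along the grating vector $w=0$, and there Ref. [5] finds a relative correction of order $\eta^2$.

We turn to the consequences, starting with the regime of Ref. [5]: isotropic scattering, $q\ll p$, $qR_c\ll1$ and $\omega\tau\ll1$. If also $|w|\tau\ll1$, then $\Sigma=w^2\tau/2[1-J_0^2(z)]$. Equation (13) becomes
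$$\sigma_{eff}=\frac{\sigma_0}{(\omega_c\tau)^2}\,\frac{1+\Delta}{1+iy(1+\Delta)},\tag{22}$$
$$y=\frac{(qR_c)^2}{2\omega\tau},\qquad \Delta=(\eta\omega_c\tau)^2\,\frac{q_y^2}{q^2}\,\frac{z^2J_0^2(z)}{4[1-J_0^2(z)]},$$
where $\sigma_0=me^2v_F^2\tau/2\pi$. To first order in $\Delta$, the last fraction in Eq. (22) is $(1+iy)^{-1}+\Delta(1+iy)^{-2}$. This reproduces the uniform conductivity of Ref. [5] and its dominant oscillating correction.

The omitted terms were estimated there to be of relative order $\eta^2$. Equation (22) shows that they are of relative order $y\Delta/|1+iy|$. (For density $10^{11}\,{\rm cm}^{-2}$, $d=300$ nm, $\tau=150$ ps, $\omega/2\pi=300$ MHz, $\eta=0.05$ and $\mathbf q\parallel\hat{\mathbf y}$, the peak at $z\approx4.1$ has $y\approx0.03$ and $\Delta\approx21$, so $y\Delta\approx0.6$. With screening this strong, the difference appears mainly in $\Delta v$.) For $y>1$ and $\Delta>(y^2+1)/(y^2-1)$, the truncated formula even gives ${\rm Re}\,\sigma_{eff}<0$, so that an equilibrium gas would amplify sound. Equation (13) never does so, because ${\rm Re}\,\Sigma\ge0$.

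For isotropic scattering and $z\gg1$ the fraction can be summed. Let $a=\tau^{-1}-i\omega$ and $b_*=\max_{s\ne0}F_s^2\le4/\pi z$. For $s\ne0$ one has $|a_s-a|\le b_*|a|$. Replacing these $a_s$ by $a$ gives
$$\Sigma^\infty=\sqrt{a^2+w^2}-a,$$
where the root has a positive real part. Subtracting the two versions of Eq. (9) yields $\Sigma-\Sigma^\infty=\sum_{s\ne0}(-1)^s(a_s-a)\psi_s\psi_s^\infty$. Equation (14) and the Schwarz inequality then bound the error:
$$|\Sigma-\Sigma^\infty|\le b_*|a|\tau\left[\frac{{\rm Re}\,\Sigma\;{\rm Re}\,\Sigma^\infty}{1-b_*}\right]^{1/2}.$$
In this limit
$$\epsilon_{eff}=1+\frac2{qa_B}\left[1+\frac{i\omega J_0^2(qR_c)}{\sqrt{(\tau^{-1}-i\omega)^2+q_y^2v_D^2}-J_0^2(qR_c)/\tau}\right].\tag{23}$$
Apart from the form factor $J_0^2(qR_c)$, this is the dielectric function of a 2DEG in *zero* magnetic field, with $qv_F$ replaced by $q_yv_D$. The Weiss oscillations act as oscillations of an effective Fermi velocity.

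Now let $\omega\tau\to\infty$ in Eq. (23). Introduce the Mach number $\zeta=|q_yv_D|/qv$ and $\kappa=\beta_0J_0^2(qR_c)$. Then
$$\epsilon_{eff}=\frac1{1-\beta_0}\left[1+\frac{i\kappa}{\sqrt{\zeta^2-1}}\right],\tag{24}$$
where the root means $-i\sqrt{1-\zeta^2}$ for $\zeta<1$. For subsonic drift the gas is transparent, except at the resonance $\zeta^2=1-\kappa^2$. There the SAW meets the classical counterpart of the intra-Landau-band plasmon [9].

For $\zeta>1$ some orbits move in step with the wave, and
$$\Gamma=\frac{\alpha^2}2\,\frac{q^2a_B}{2+qa_B}\,\frac{\kappa\sqrt{\zeta^2-1}}{\zeta^2-1+\kappa^2},\qquad
\frac{\Delta v}v=\frac{\alpha^2}2\,\frac{qa_B}{2+qa_B}\,\frac{\zeta^2-1}{\zeta^2-1+\kappa^2}.\tag{25}$$
The attenuation rises from a square-root threshold to a maximum at $\zeta^2=1+\kappa^2$. The height of this maximum is $\alpha^2q^2a_B/4(2+qa_B)$, independent of the grating and of the magnetic field. At larger $\zeta$ the attenuation decreases as $1/\eta$.

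Since $\zeta$ vanishes at each zero of $J_0(z)$, a Weiss period with sufficiently fast drift passes through the resonance, the threshold and the maximum twice. No finite order in $\eta$ contains the absorption (25): without collisions, every term in the expansion of $\Sigma$ in powers of $w$ is imaginary.

The position of the threshold does not depend on the approximation $z\gg1$. Set $\bar\gamma_s=0$ and $\omega\to\omega+i0$ in Eq. (9), and write $\psi_s\propto(-i)^su_s$ for $s\ge0$. For $s\ge1$ one gets the real recurrence
$$\frac w2(u_{s-1}+u_{s+1})=\omega(1-\beta_sF_s^2)u_s,\qquad \Sigma_+=\frac{iw}2\frac{u_1}{u_0}.$$
The coefficients $\beta_sF_s^2=O(s^{-2})$ are summable. For $\zeta\ne1$, iteration from $s=\infty$ therefore gives the required solution $u_s=\rho^s[1+o(1)]$, with $\rho+1/\rho=2\omega/w$ and $|\rho|\le1$.

If $\zeta<1$, this solution is real. Then $\Sigma_+$ is imaginary, and absorption occurs only at isolated resonances. If $\zeta>1$, the conserved quantity ${\rm Im}\,(u_{s+1}u_s^*)={\rm Im}\,\rho$ is nonzero. It follows that ${\rm Re}\,\Sigma_+=|w\,{\rm Im}\,\rho|/2|u_0|^2>0$. The same holds for $\Sigma_-$, so continuous absorption begins exactly at $\zeta=1$. (With $v=2.8\times10^5$ cm/s and the density above, $\zeta=1$ is reached on the peak $z\approx4.1$ at $\eta\approx0.026$.)

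Finally, our constants do not involve the total scattering rate, so Eq. (13) applies to arbitrarily smooth disorder. In the limit $\gamma_l=l^2/\tau$, Eq. (7) gives $\bar\gamma_s=(q_sR_c)^2/2\tau$. Small-angle scattering thus weakens the oscillations, as in the *dc* case [4], and a sharp threshold requires $\omega\tau\gg z^2/2$. (At 3 GHz and $\tau=1$ ns, the same peak has $qR_c\approx1.3$ and $\bar\gamma_{\pm1}\approx0.5\,\omega$. The threshold is then rounded, and the full fraction (10) should be used.)

The error bounds are not uniform in $z$ or $\omega\tau$. Equation (24) is therefore established for the limits $\delta\to0$, $z\to\infty$, $\omega\tau\to\infty$ taken in this order. The damping of very high oscillations, channeled orbits and Landau quantization are outside the present treatment.

---

[1] D. Weiss, K. von Klitzing, K. Ploog, and G. Weimann, Europhys. Lett. **8**, 179 (1989); R. W. Winkler, J. P. Kotthaus, and K. Ploog, Phys. Rev. Lett. **62**, 1177 (1989).

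[2] C. W. J. Beenakker, Phys. Rev. Lett. **62**, 2020 (1989). For the guiding center picture of *dc* transport see also R. R. Gerhardts and S. D. M. Zwerschke, cond-mat/0105603.

[3] R. Menne and R. R. Gerhardts, Phys. Rev. B **57**, 1707 (1998).

[4] A. D. Mirlin and P. Wölfle, Phys. Rev. B **58**, 12986 (1998).

[5] Y. Levinson, O. Entin-Wohlman, A. D. Mirlin, and P. Wölfle, Phys. Rev. B **58**, 7113 (1998). Comparisons refer to the version cond-mat/9712276.

[6] F. von Oppen, A. Stern, and B. I. Halperin, Phys. Rev. Lett. **80**, 4494 (1998); A. D. Mirlin, P. Wölfle, Y. Levinson, and O. Entin-Wohlman, *ibid.* **81**, 1070 (1998).

[7] N. A. Zimbovskaya and J. L. Birman, cond-mat/9902155.

[8] C. Eckl, Yu. A. Kosevich, and A. P. Mayer, Phys. Rev. B **61**, 16708 (2000).

[9] H. L. Cui, V. Fessatidis, and N. J. M. Horing, Phys. Rev. Lett. **63**, 2598 (1989); S. M. Stewart and C. Zhang, Phys. Rev. B **52**, R17036 (1995).

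[10] A. Knäbchen, Y. B. Levinson, and O. Entin-Wohlman, cond-mat/9604137.

[11] This weighting argument goes back to J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[12] J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).
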